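# A short proof of Kochanek's lifting theorem for semigroups in the Calkin algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a semigroup $(q(t))_{t\ge0}$ of normal elements of the Calkin algebra that is strongly continuous in some faithful representation has a bounded generator. The proof uses only the spectral theorem and Fatou's lemma. The main theorem of Kochanek's *Compact perturbations of operator semigroups* then follows by taking one logarithm. Its geometric hypotheses are not needed, and the lift is norm continuous and valid at all real times.

## 1. Introduction

### Setting

Let $H$ be a separable infinite-dimensional Hilbert space, let $\mathcal Q=B(H)/K(H)$, and let $\pi:B(H)\to\mathcal Q$ be the quotient map. Fix a faithful $*$-representation $\gamma:\mathcal Q\to B(\mathbb H)$.

A *normal $C_0$-semigroup in $\mathcal Q$* is a family $(q(t))_{t\ge0}$ of normal elements of $\mathcal Q$ such that $U(t)=\gamma(q(t))$ is a $C_0$-semigroup on $\mathbb H$. Let $A$ be the generator of $U$, and put
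$$
Z=\sigma(A),\qquad \Omega_n=\overline{\exp(2^{-n}Z)},\qquad \Delta=\varprojlim(\Omega_n,p_n),
$$
where $p_n:\Omega_{n+1}\to\Omega_n$ is the map $z\mapsto z^2$. Also put
$$
q_n=q(2^{-n}),\qquad \mathcal C=C^*(1,q_0,q_1,\dots),
$$
and let $\mathbb D$ be the set of positive dyadic rationals.

A *splitting* of a unital C\*-subalgebra $\mathcal B\subset\mathcal Q$ is a unital $*$-homomorphism $\rho:\mathcal B\to B(H)$ with $\pi\rho=\mathrm{id}$. For a compact metric space $X$, the group $\operatorname{Ext}(X)$ of [2] consists of the unital $*$-monomorphisms $C(X)\to\mathcal Q$ up to unitary equivalence. Such a map represents $0$ exactly when its image has a splitting. Both $\operatorname{Ext}(X)$ and $\operatorname{Ext}_2(X)=\operatorname{Ext}(SX)$, where $S$ denotes suspension, are covariant functors of $X$.

### Previous results

The following is the main theorem of [5], stated there as the "Summary of the main results".

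**Theorem K (Kochanek).** *Let $(q(t))_{t\ge0}$ be a normal $C_0$-semigroup in $\mathcal Q$, and suppose that every $q(t)$ lifts to a normal operator.*

1. *The spectrum of $\mathcal C$ is homeomorphic to $\Delta$.*
2. *Let $\Gamma\in\operatorname{Ext}(\Delta)$ be the class of $C(\Delta)\cong\mathcal C\subset\mathcal Q$. If $\Gamma=0$, there is a semigroup $(T(t))_{t\in\mathbb D}$ in $B(H)$ with $\pi T(t)=q(t)$, namely $T(t)=\rho(q(t))$ for a splitting $\rho$ of $\mathcal C$.*
3. *There is an exact sequence*
$$
0\to{\varprojlim}^{1}\operatorname{Ext}_2(\Omega_n)\to\operatorname{Ext}(\Delta)\xrightarrow{\ P\ }\varprojlim\operatorname{Ext}(\Omega_n)\to0, \tag{1}
$$
*where $P$ is induced by the coordinate projections, and $P\Gamma=0$.*
4. *Suppose that each $\Omega_n\setminus(-\Omega_n)$ is closed, and that each $\Omega_n$ satisfies an "empty direction" or a "cross retract" condition. Then $\Gamma=0$.*
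5. *If $\Delta$ is perfect and $\gamma$ is one of Calkin's representations, then the lift $T$ is strongly continuous and extends to a $C_0$-semigroup on $H$.*

We will not need the definitions of the two conditions named in part 4, or of Calkin's representations.

The proof in [5], which is the only one I know of, uses the Brown–Douglas–Fillmore index theorem, Milnor's exact sequence, the countable Riesz separation property and Kasparov's technical theorem. Part 5 requires a further comparison of spectral measures.

In a later paper [6, Theorems B and C], Kochanek proved that a normal $C_0$-semigroup in $\mathcal Q$ is norm continuous under the following additional assumptions:

- $\gamma$ is a Calkin representation;
- $\exp(2^{-n}Z)$ is closed for large $n$;
- the vertical sections of $Z$ satisfy an arithmetic condition;
- either $\operatorname{Ext}(\Delta)=0$, or a suitable $C_0$-lift is already given.

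### What is new

We prove norm continuity with no additional assumptions, and deduce the lifting theorem from it.

**Theorem 1.** *Let $(q(t))_{t\ge0}$ be a normal $C_0$-semigroup in $\mathcal Q$, with respect to any faithful representation $\gamma$.*

- **(a)** *$A$ is bounded, and $q(t)=e^{ta}$ for a normal element $a\in\mathcal Q$ with $\sigma(a)=Z$.*
- **(b)** *$\mathcal C=C^*(1,a)$, and $\chi\mapsto(\chi(q_n))_n$ is a homeomorphism from its spectrum onto $\Delta$. In particular $\Delta\cong Z$.*
- **(c)** *For every splitting $\rho$ of $\mathcal C$, the operators $T(t)=\rho(q(t))$ form a norm continuous semigroup of normal operators, and $\pi T(t)=q(t)$ for all real $t\ge0$.*
- **(d)** *If every $q_n$ has a normal lift, then $\Gamma=0$.*
- **(e)** *${\varprojlim}^{1}\operatorname{Ext}_2(\Omega_n)=0$, and $P$ is an isomorphism.*

Theorem 1 contains all of Theorem K. Part 1 is (b), parts 2 and 5 follow from (c), part 4 follows from (d), and part 3 follows from (d) and (e).

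Sections 2 and 3 give the complete proof. Section 4 is a supplement. It treats a variant mentioned in [5, §3.1 and §4.2], in which the semigroup is required to lie in $\mathcal Q$ only at dyadic times.

### Standard facts

Since $\gamma(1)U(t)=U(t)\to I$ strongly as $t\to0$, the representation $\gamma$ is unital. Being faithful, it is isometric and preserves spectra.

We use the spectral theorem for normal semigroups [8, Theorem 13.38]: the generator $A$ of a $C_0$-semigroup $U$ of normal operators is normal, $\omega:=\sup\operatorname{Re}Z$ is finite, and $U(t)=e^{tA}$ in the sense of the spectral calculus. As for any normal operator,
$$
\sigma(f(A))=\overline{f(Z)}\qquad\text{for bounded continuous } f:Z\to\mathbb C. \tag{2}
$$

## 2. The generator is bounded

The first lemma turns approximate null vectors into exact ones. It is the familiar Weyl sequence argument; compare [3].

**Lemma 2.** *If $h\in\mathcal Q$ is positive and not invertible, then $\gamma(h)\xi=0$ for some unit vector $\xi\in\mathbb H$.*

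*Proof.* Lift $h$ to a positive operator $X$. For each $j\ge1$, the spectral subspace of $X$ for $[0,2^{-j}]$ is infinite-dimensional, since otherwise a finite-rank perturbation of $X$ would be invertible. So there is an orthonormal sequence $(v_j)$ with $\|Xv_j\|\le2^{-j}$.

Let $V$ be the isometry that maps an orthonormal basis of $H$ to $(v_j)$. Then $XV$ is Hilbert–Schmidt, so $h\,\pi(V)=0$. Hence $\gamma(h)$ vanishes on the range of the isometry $\gamma(\pi(V))$. ∎

**Lemma 3.** *Let $W\subset\{\operatorname{Re}z\le\omega\}$ be unbounded and let $\delta>0$. For some $t\in(0,\delta)$, the set $\{z\in W:\operatorname{Re}e^{tz}\le\frac12\}$ is unbounded.*

*Proof.* Choose nonzero $z_k\in W$ with $|z_k|\to\infty$. The functions $t\mapsto e^{tz_k}$ are uniformly bounded on $[0,\delta]$, so Fatou's lemma gives
$$
\int_0^\delta\liminf_k\operatorname{Re}e^{tz_k}\,dt\ \le\ \liminf_k\operatorname{Re}\frac{e^{\delta z_k}-1}{z_k}=0 .
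$$
Therefore $\liminf_k\operatorname{Re}e^{tz_k}\le0$ for some $t\in(0,\delta)$. ∎

**Proof of Theorem 1(a).** Suppose that $Z$ is unbounded. Repeated use of Lemma 3 gives times $t_n\in(0,1/n)$ and unbounded sets $Z\supset Z_1\supset Z_2\supset\cdots$ such that $\operatorname{Re}e^{t_nz}\le\frac12$ for $z\in Z_n$. Write $x_+$ for the positive part of $x$, and define
$$
h_n=\bigl(\operatorname{Re}q(t_n)-\tfrac12\bigr)_+,\qquad h=\sum_{n\ge1}2^{-n}h_n\in\mathcal Q .
$$
The series converges because $\|h_n\|\le M:=\max(1,e^{\omega})$. We have $\gamma(h)=g(A)$, where
$$
g(z)=\sum_{n\ge1}2^{-n}\bigl(\operatorname{Re}e^{t_nz}-\tfrac12\bigr)_+\qquad(z\in Z).
$$
On $Z_n$ the first $n$ terms vanish, so $0\le g\le2^{-n}M$ there. By (2), $h$ is not invertible.

Lemma 2 gives a unit vector $\xi$ with $\gamma(h)\xi=0$. Since $\operatorname{Re}q(t_n)\le\frac12+h_n\le\frac12+2^nh$, we obtain
$$
\operatorname{Re}\langle U(t_n)\xi,\xi\rangle\le\tfrac12\qquad\text{for all } n .
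$$
This contradicts $U(t_n)\xi\to\xi$.

So $Z$ is compact, and the normal operator $A$ is bounded. Then $A$ is the norm limit of $(U(t)-I)/t$ as $t\to0$, and hence belongs to the closed algebra $\gamma(\mathcal Q)$. Take $a=\gamma^{-1}(A)$. ∎

Part (a) is in the spirit of Glicksberg's theorem on pointwise compact sets of characters [4] and Lotz's theorem on semigroups on $L^\infty$ [7]. Neither is used here.

## 3. Proof of the lifting theorem

We need one standard observation, which we prove for completeness.

**Lemma 4.** *If $b=\pi(N)$ with $N$ normal, then $C^*(1,b)$ has a splitting.*

*Proof.* Let $d(z)=\operatorname{dist}(z,\sigma(b))$, and fix a dense sequence $(w_j)$ in $\sigma(b)$. For $z\in\sigma(b)$, put $r(z)=z$. For any other $z$, let $r(z)$ be the first $w_j$ with $|w_j-z|<2d(z)$.

The map $r:\mathbb C\to\sigma(b)$ is Borel, so $N'=r(N)$ is normal with spectrum in $\sigma(b)$. Moreover,
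$$
(N'-N)^*(N'-N)\le4\,d(N)^2 .
$$
Since $d$ is continuous, $\pi(d(N))=d(b)=0$, and so $\pi(N')=b$. The map $f(b)\mapsto f(N')$, for $f\in C(\sigma(b))$, is a splitting. ∎

**Proof of Theorem 1(b)–(e).** Fix $m\geq0$ with $2^{-m}\|a\|<1$. For $n\ge m$, the set $2^{-n}Z$ lies in the unit disc, where the principal logarithm inverts the exponential. So $z\mapsto e^{2^{-n}z}$ is a homeomorphism $Z\to\Omega_n$, with inverse $2^n\log$. It follows that the maps $p_n$ for $n\ge m$, and the projection $\Delta\to\Omega_m$, are homeomorphisms.

**(b)** Since $a=2^m\log q_m$ and $q(t)=e^{ta}$, we have
$$
\mathcal C=C^*(1,a)=C^*(1,q_m). \tag{3}
$$
The map $\chi\mapsto\chi(a)$ identifies the spectrum of this algebra with $Z$. The map $z\mapsto(e^{2^{-n}z})_n$ identifies $Z$ with $\Delta$. Their composition is $\chi\mapsto(\chi(q_n))_n$.

**(c)** By (3), every $q(t)$ belongs to $\mathcal C$. For a splitting $\rho$, the operator $\rho(a)$ is normal, and $T(t)=\rho(e^{ta})=e^{t\rho(a)}$ lifts $q(t)$.

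**(d)** Apply Lemma 4 to $b=q_m$, and use (3).

**(e)** By functoriality, the connecting maps $p_{n*}$ of both towers $\operatorname{Ext}(\Omega_n)$ and $\operatorname{Ext}_2(\Omega_n)$ are isomorphisms for $n\ge m$. Thus $\varprojlim\operatorname{Ext}(\Omega_n)\cong\operatorname{Ext}(\Omega_m)$. Under this identification, $P$ is induced by the homeomorphism $\Delta\to\Omega_m$, so it is an isomorphism.

By definition, ${\varprojlim}^{1}G_n$ is the cokernel of the map $(x_n)\mapsto(x_n-p_{n*}x_{n+1})$ on $\prod G_n$. It vanishes whenever $p_{n*}$ is onto for all $n\ge m$. Indeed, given $(y_n)$, set $x_m=0$ and solve $x_n-p_{n*}x_{n+1}=y_n$ recursively, upwards for $n\ge m$ and downwards for $n<m$. This applies to $G_n=\operatorname{Ext}_2(\Omega_n)$. ∎

This completes the proof of Theorem 1, and therefore of Theorem K.

## 4. Supplement: semigroups given only at dyadic times

Now assume only that $U$ is a $C_0$-semigroup of normal operators on $\mathbb H$ such that, for $t\in\mathbb D$, we have $U(t)=\gamma(q(t))$ with $q(t)\in\mathcal Q$. Define $Z,\Omega_n,\Delta,q_n$ and $\mathcal C$ as before.

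In this setting the generator can be unbounded. For example, take nonzero pairwise orthogonal projections $e_1,e_2,\ldots\in\mathcal Q$, and define, as a strongly convergent sum,
$$
U(t)=I+\sum_{k\ge1}\bigl(e^{2\pi i\,2^kt}-1\bigr)\gamma(e_k).
$$
This is a unitary $C_0$-semigroup with unbounded generator. For dyadic $t$ the sum is finite, so $U(t)\in\gamma(\mathcal Q)$. By Theorem 1(a), $U(t)$ must lie outside $\gamma(\mathcal Q)$ for some real $t$.

This distinction also explains why Theorem 1 is consistent with the example announced in [6] of a $C_0$-semigroup that is not norm continuous. That example is derived from [6, Theorem A], which concerns dyadic semigroups.

Lemma 2 gives a short proof of Theorem K in this setting too. Here, as in [5], we quote Milnor's theorem: the sequence (1) is exact for every inverse sequence of compact metric spaces [2, Corollary 7.4].

**Proposition 5.** *In the dyadic setting, suppose that every $q_n$ has a normal lift. Then all five parts of Theorem K hold. Part 4 needs only that $\Omega_n\setminus(-\Omega_n)$ be closed for large $n$. Part 5 needs no assumption on $\Delta$ or $\gamma$.*

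*Proof.* **Parts 1–3.** We have $q_n=q_{n+1}^2$, and $\sigma(q_n)=\Omega_n$ by (2). So $\mathcal C$ is the closure of the increasing union of the algebras $C^*(1,q_n)\cong C(\Omega_n)$, and the inclusions are dual to the maps $p_n$. A character of $\mathcal C$ is a compatible sequence of characters of these algebras, which gives part 1.

Part 2 is immediate from the definition of a splitting. For part 3, the $n$th coordinate of $P\Gamma$ is the class of $C(\Omega_n)\cong C^*(1,q_n)\subset\mathcal Q$, which is zero by Lemma 4.

**Continuity of characters.** Let $\chi$ be a character of $\mathcal C$. It annihilates the positive element $h=\sum_n2^{-n}|q_n-\chi(q_n)|^2$, so $h$ is not invertible. Lemma 2 gives a unit vector $\xi$ with $\gamma(q_n)\xi=\chi(q_n)\xi$ for all $n$. Taking powers, we get $U(t)\xi=\chi(q(t))\xi$ for all $t\in\mathbb D$. Hence
$$
\chi(q(t))\to1\qquad\text{as } t\to0 \text{ in } \mathbb D. \tag{4}
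$$

**Part 5.** Let $\rho$ be a splitting and let $T(t)=\rho(q(t))$, so that $\|T(t)\|\le\|q(t)\|\le e^{\omega t}$. For $v\in H$, let $\mu_v$ be the measure on $\Delta$ that represents $c\mapsto\langle\rho(c)v,v\rangle$. By (4) and dominated convergence,
$$
\|T(t)v-v\|^2=\int_\Delta|\chi(q(t))-1|^2\,d\mu_v(\chi)\to0\qquad\text{as } t\to0 \text{ in } \mathbb D .
$$
For dyadic $s<t$ we have $\|T(t)v-T(s)v\|\le e^{\omega s}\|T(t-s)v-v\|$. So the orbits are uniformly continuous on bounded subsets of $\mathbb D$, and $T$ extends by continuity to a $C_0$-semigroup.

**Part 4.** Let $\zeta_0,\zeta_1,\dots$ alternate between the two primitive cube roots of unity, so that $\zeta_{n+1}^2=\zeta_n$. The compact sets
$$
F_n=\{x\in\Delta:\ x_n\in[0,\infty)\,\zeta_n\}
$$
decrease. Their intersection is empty, because $x_n\to1$ for every $x\in\Delta$ by (4). So $F_n$ is empty for large $n$. Since $\Delta\to\Omega_n$ is onto, $\Omega_n$ then omits a closed ray from the origin, and therefore carries a continuous branch of the square root.

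For large $n$, the hypothesis partitions $\Omega_{n+1}$ into the two compact sets
$$
E=\Omega_{n+1}\cap(-\Omega_{n+1}),\qquad E'=\Omega_{n+1}\setminus E .
$$
Their images under $p_n$ partition $\Omega_n$ into two compact sets. On $p_n(E)$, the branch of the square root takes values in $E$, because $E=-E$. On $E'$, the map $p_n$ is injective, so it has a continuous inverse on $p_n(E')$. Together these maps form a continuous right inverse of $p_n$.

By functoriality, $\operatorname{Ext}_2(\Omega_{n+1})\to\operatorname{Ext}_2(\Omega_n)$ is onto for large $n$. As in the proof of Theorem 1(e), the ${\varprojlim}^{1}$ term in (1) vanishes. Thus $P$ is injective, and $\Gamma=0$ by part 3. ∎

## References

[1] L. G. Brown, R. G. Douglas and P. A. Fillmore, *Unitary equivalence modulo the compact operators and extensions of C\*-algebras*, Lecture Notes in Math. 345, Springer, 1973, 58–128. (Background for split extensions and Lemma 4.)

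[2] L. G. Brown, R. G. Douglas and P. A. Fillmore, *Extensions of C\*-algebras and K-homology*, Ann. of Math. 105 (1977), 265–324.

[3] P. A. Fillmore, J. G. Stampfli and J. P. Williams, *On the essential numerical range, the essential spectrum, and a problem of Halmos*, Acta Sci. Math. (Szeged) 33 (1972), 179–192.

[4] I. Glicksberg, *Uniform boundedness for groups*, Canad. J. Math. 14 (1962), 269–276.

[5] T. Kochanek, *Compact perturbations of operator semigroups*, arXiv:2203.05635 (2022).

[6] T. Kochanek, *Automatic continuity of operator semigroups in the Calkin algebra*, arXiv:2403.17956 (2024).

[7] H. P. Lotz, *Uniform convergence of operators on $L^\infty$ and similar spaces*, Math. Z. 190 (1985), 207–220.

[8] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
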